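\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\We}{W^{\varepsilon}}
\newcommand{\qe}{q^{\varepsilon}}
\newcommand{\fg}{\mathfrak g}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Diffusion limit with a thermostatted interface]
{A short proof of the diffusion limit for a kinetic equation with a
thermostatted interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basile, Komorowski and Olla showed that a linear phonon Boltzmann equation
with an interface that reflects, transmits, absorbs and emits phonons has a
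diffusion limit: the heat equation, with the temperature of the thermostat
prescribed at the interface. We give a short proof of their theorem. It uses
one energy inequality and one corrector, and needs no estimate of the solution
at the interface. The boundary condition is obtained by writing the kinetic
interface conditions for a density that does not depend on the frequency.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the energy density $W(t,y,k)$ of phonons in a
harmonic chain with random scattering and a heat bath placed at the origin.
Here $t\ge0$ is time, $y\in\bbR$ is position, and the frequency $k$ ranges over
the circle $\bbT=[-1/2,1/2]$ with identified endpoints. We write
$\bbR_\pm:=\{y:\pm y>0\}$, $\bbR_*:=\bbR\setminus\{0\}$ and
$\bbT_*:=\bbT\setminus\{0\}$. A phonon moves with velocity
$v(k):=\om'(k)/(2\pi)$, where $\om$ is the dispersion relation, and its
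frequency changes according to the operator
$$
Lf(k):=\int_{\bbT}R(k,k')[f(k')-f(k)]\,dk'.
$$
In the diffusive scaling, with scattering rate $\ga>0$, the density solves
\begin{equation}\label{kin}
\partial_t\We+\frac1\ve\,v(k)\,\partial_y\We=\frac{\ga}{\ve^2}\,L\We
\quad\mbox{for }y\ne0,\qquad \We(0,y,k)=W_0(y,k).
\end{equation}
A phonon that hits $y=0$ is transmitted, reflected or absorbed, with respective
probabilities $p_+(k)$, $p_-(k)$ and $\fg(k)$. The bath, whose temperature is
$T$, also emits phonons. Thus, for $0<k<1/2$,
\begin{equation}\label{int}
\begin{split}
\We(t,0^+,k)&=p_+(k)\We(t,0^-,k)+p_-(k)\We(t,0^+,-k)+T\fg(k),\\
\We(t,0^-,-k)&=p_-(k)\We(t,0^-,k)+p_+(k)\We(t,0^+,-k)+T\fg(k).
\end{split}
\end{equation}
The scattering term was derived from the microscopic dynamics in \cite{bos},
and the interface conditions, in the absence of scattering, in \cite{kors}.

Let $R(k):=\int_{\bbT}R(k,k')dk'$. The main theorem of Basile, Komorowski and
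Olla \cite{bko}, stated below as Theorem \ref{main}, says that if
\begin{equation}\label{fin}
\int_{\bbT}\frac{v(k)^2}{R(k)}\,dk<+\infty,
\end{equation}
then $\We$ converges weakly, as $\ve\to0$, to the solution of
\begin{equation}\label{heat}
\partial_t\rho=D\,\partial_y^2\rho\quad\mbox{for }y\ne0,\qquad
\rho(t,0^\pm)=T,\qquad \rho(0,y)=\rho_0(y):=\int_{\bbT}W_0(y,k)\,dk.
\end{equation}

Our purpose is to give a simpler proof. In \cite{bko} the boundary condition
comes from a coercivity estimate at the interface, combined with bounds on the
time primitive of $\We$ in weighted Sobolev spaces. The equation comes from
perturbed test functions with two correctors, applied first to $\We$ and then
to its primitive. We need none of these steps. Instead we follow the rescaled
collision term $\qe:=\ga\ve^{-1}L\We$, which the energy inequality bounds in
$L^2$ with the weight $1/R(k)$. Along a subsequence $\We$ converges to a
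function $\bar W(t,y)$, and Green's formula shows that $\qe$ converges to
$v\,\partial_y\bar W$. This one fact has two consequences. First, the traces of
$\We$ converge, so $\bar W$ itself satisfies \eqref{int}, and a function
independent of $k$ can do so only if it equals $T$ at $y=0^\pm$. Second, the
energy current is a fixed linear functional of $\qe$, so it converges to
$-D\partial_y\bar W$.

The treatment of the current is the classical energy and moment method, see
\cite{bgps,dgp}. The closest version we know is that of Bardos, Bernard, Golse
and Sentis \cite{bbgs}. There the boundary is purely absorbing and the
collision operator has a spectral gap in the diffusive region, while here
$R(k)$ may vanish at $k=0$. Passing to the limit in traces by means of Green's
formula is also a standard device, see e.g.\ \cite{mis}. The construction of
the corrector and the basic energy computation are those of \cite{bko}, and we
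prove both in Section \ref{sec3}. Our contribution is the observation that
these tools already suffice.

For the problem without an interface we refer to \cite{jko,mmm}. Fractional
limits with an interface, in cases where \eqref{fin} fails, are obtained in
\cite{kor,bkm}. A model with two velocities and an asymmetric interface is
treated by semigroup methods in \cite{bk}.

\section{Preliminaries and the statement of the theorem}

\subsection{Weak solutions and their traces}
The constant $T$ satisfies the differential equation in \eqref{kin} and the
conditions \eqref{int}. We therefore call $\We$ a solution if $\We-T$ is a
solution for the temperature $0$ and the datum $W_0-T$, in the sense of the
next definition. We denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the
norm and scalar product of $L^2(\bbR\times\bbT)$. Under the hypotheses of
Section \ref{sec2.2}, $L$ is bounded and self-adjoint on $L^2(\bbT)$, and
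$v\in L^2(\bbT)$.

\begin{df}\label{def}
Let $T=0$ and $W_0\in L^2(\bbR\times\bbT)$. A \emph{weak solution} is a
function $\We$, square integrable over $(0,t_0)\times\bbR\times\bbT$ for every
$t_0>0$, such that
\begin{equation}\label{weak}
\int_0^{\infty}\Big\langle \We,\,\partial_t\varphi+\frac v\ve\,\partial_y\varphi
+\frac{\ga}{\ve^2}L\varphi\Big\rangle dt+\langle W_0,\varphi(0)\rangle=0,
\qquad \varphi\in C_0^\infty([0,\infty)\times\bbR_*\times\bbT),
\end{equation}
and whose traces satisfy \eqref{int} for a.e.\ $(t,k)$ with $v(k)\neq0$.
\end{df}

Traces are taken along characteristics, as usual. By \eqref{weak}, for a.e.\
$k$ the function $u:=\We(\cdot,\cdot,k)$ solves $\partial_tu+c\,\partial_yu=F$
weakly for $y\ne0$, where $c:=v(k)/\ve$ and $F:=\ga\ve^{-2}L\We(\cdot,\cdot,k)$
is square integrable over bounded time intervals. In the coordinates $t$ and
$z=y-ct$ this reads $\partial_tu=F$. Hence, after a change on a null set, on
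a.e.\ line $y=z+ct$ the function $u$ starts from $W_0(z,k)$ and is absolutely
continuous with derivative $F$, except for a jump where the line crosses $y=0$.
We always use this version of $u$. For $c\ne0$ the one-sided limits at the
crossing define $u(t,0^\pm)$. These traces are locally square integrable in
$t$: the incoming one because $W_0$ and $F$ are square integrable, and the
outgoing one by \eqref{int}.

Apply the fundamental theorem of calculus to $u^2$ and to $u\phi$ on each line,
and integrate in $z$. Since $dz=|c|\,dt$ at the crossing, we get Green's
formulas
\begin{gather}
\int_{\bbR}\big[u(t,y)^2-u(0,y)^2\big]dy=2\int_0^t\!\!\int_{\bbR}uF\,dy\,ds
+c\int_0^t\big[u(s,0^+)^2-u(s,0^-)^2\big]ds,\label{G1}\\
\mp c\int_0^\infty u(t,0^\pm)\phi(t,0)\,dt
=\int_0^\infty\!\!\int_{\bbR_\pm}\big[u(\partial_t\phi+c\,\partial_y\phi)+F\phi\big]dy\,dt
\label{G2}
\end{gather}
for $t\ge0$ and $\phi\in C_0^\infty(\bbR_+\times\bbR)$. The trace terms are
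absent when $c=0$.

Definition 2.1 of \cite{bko} asks in addition for continuity up to the
interface. The traces are then the ordinary boundary values, so those solutions
are covered by Definition \ref{def}. Although we shall not use it, a weak
solution exists for every $W_0$, by Picard iteration along the characteristics,
and it is unique by Lemma \ref{energy} below.

\subsection{Hypotheses on the dispersion relation and the scattering kernel}
\label{sec2.2}
These are the hypotheses of \cite{bko}. The function $\om$ is even, smooth on
$\bbT_*$, unimodal and not constant. Thus $v$ is odd, $v\ge0$ on $(0,1/2)$, and
$v\not\equiv0$. The kernel $R(k,k')$ is symmetric and strictly positive on
$\bbT_*^2$, the ratio $p(k,k'):=R(k,k')/R(k)$ belongs to $C^\infty(\bbT^2)$,
and \eqref{fin} holds.

It follows that $R(k)$ is bounded. Indeed, $\int_{\bbT}p(0,k')dk'=1$ by
continuity, so $p(0,k_0)>0$ for some $k_0\ne0$. Then $p(\cdot,k_0)$ is positive
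and continuous on all of $\bbT$, and symmetry gives
$R(k)=R(k_0)p(k_0,k)/p(k,k_0)$ for $k\ne0$. Consequently $L$ is bounded and
self-adjoint on $L^2(\bbT)$, and $v\in L^2(\bbT)$ by \eqref{fin}.

\subsection{Hypotheses on the interface coefficients}
The functions $p_+,p_-,\fg$ are even, measurable and nonnegative, and
\begin{equation}\label{coef}
p_++p_-+\fg=1,\qquad \int_0^{1/2}v(k)\fg(k)\,dk>0.
\end{equation}
This includes the coefficients of \cite{bko}, which are even, continuous and
strictly positive.

\subsection{Formulation of the theorem}
We recall the uniqueness theorem for \eqref{heat}. Let $T=0$,
$\rho_0\in L^2(\bbR)$ and $D>0$. Let $V:=H^1_0(\bbR_*)$ be the space of
functions in $H^1(\bbR)$ that vanish at $0$. There is exactly one function
$\rho$ that belongs to $L^2(0,t_0;V)$ for every $t_0>0$ and satisfies
\begin{equation}\label{heatw}
\int_0^\infty\!\!\int_{\bbR}\big[\rho\,\partial_t\phi-D\,\partial_y\rho\,\partial_y\phi\big]dy\,dt
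+\int_{\bbR}\rho_0(y)\phi(0,y)\,dy=0,\qquad
\phi\in C_0^\infty([0,\infty)\times\bbR_*).
\end{equation}
This is the theorem of J.-L.~Lions \cite[Theorem 10.9]{brezis}, because
\eqref{heatw} says that $\partial_t\rho=D\partial_y^2\rho$ in $L^2(0,t_0;V^*)$,
whence $\rho\in C([0,t_0];L^2(\bbR))$, and that $\rho(0)=\rho_0$. On each
half-line $\rho$ is the heat evolution of the odd extension of $\rho_0$ from
that half-line. For general $T$, the solution of \eqref{heat} is $T$ plus the
solution with the datum $\rho_0-T$.

\begin{thm}[{\cite[Theorem 2.2]{bko}}]\label{main}
Assume the above hypotheses and let $W_0-T\in L^2(\bbR\times\bbT)$. Let $\We$
be the weak solution of \eqref{kin}--\eqref{int}, and let $\rho$ solve
\eqref{heat} with $D\in(0,\infty)$ given by \eqref{D} below. Then
$\We-T\to\rho-T$ weakly-$\star$ in $L^\infty(\bbR_+;L^2(\bbR\times\bbT))$ as
$\ve\to0$. In particular, for every
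$\varphi\in C_0^\infty(\bbR_+\times\bbR\times\bbT)$,
$$
\lim_{\ve\to0}\int_0^\infty\!\!\int_{\bbR\times\bbT}\We\varphi\,dy\,dk\,dt
=\int_0^\infty\!\!\int_{\bbR\times\bbT}\rho\,\varphi\,dy\,dk\,dt.
$$
\end{thm}

Subtracting $T$, we may and do assume from now on that $T=0$.

\section{Two auxiliary lemmas}\label{sec3}

\subsection{The corrector}
Let $\mu(dk):=R(k)dk$, so that $L^2(\bbT)\subset L^2(\mu)$. For
$f,g\in L^2(\mu)$ the symmetry of the kernel gives
$\int_{\bbT}gLf\,dk=\int_{\bbT}fLg\,dk$. Together with the Cauchy--Schwarz
inequality in $k'$, it also gives
\begin{equation}\label{dir}
-2\int_{\bbT}fLf\,dk=\int_{\bbT^2}R(k,k')[f(k')-f(k)]^2dk\,dk'
\ge\int_{\bbT}\frac{(Lf)^2}{R(k)}\,dk.
\end{equation}
Since the kernel is positive, $Lf=0$ only for constant $f$.

\begin{lm}\label{corr}
The equation $-LX=v$ has a solution $X\in L^2(\mu)$, unique up to an additive
constant. The number
\begin{equation}\label{D}
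D:=\frac1\ga\int_{\bbT}v(k)X(k)\,dk
\end{equation}
does not depend on that constant, and $0<D<\infty$.
\end{lm}

\begin{proof}
The equation reads $(I-P)X=v/R$, where $Pf(k):=\int_{\bbT}p(k,k')f(k')dk'$.
With respect to $\mu$, the operator $P$ has the symmetric kernel
$R(k,k')/[R(k)R(k')]$, whose squared norm in $L^2(\mu\otimes\mu)$ is
$\int_{\bbT^2}p(k,k')p(k',k)\,dk\,dk'<\infty$. So $P$ is compact and
self-adjoint on $L^2(\mu)$, and $\ker(I-P)$ consists of the constants. The
function $v/R$ lies in $L^2(\mu)$ by \eqref{fin}, and it is orthogonal to the
constants because $v$ is odd. The Fredholm alternative now gives $X$, and $D$
is finite and independent of the constant. Finally, \eqref{dir} with $f=X$
yields $2\ga D\ge\int_{\bbT}v^2/R\,dk>0$.
\end{proof}

\subsection{The energy inequality}
Recall that $\qe:=\ga\ve^{-1}L\We$.

\begin{lm}\label{energy}
For all $t\ge0$ and $\ve>0$,
$$
\|\We(t)\|^2+\frac1\ga\int_0^t\big\|R^{-1/2}\qe(s)\big\|^2ds\le\|W_0\|^2,
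\qquad\mbox{where }R=R(k).
$$
\end{lm}

\begin{proof}
Add the identities \eqref{G1} for $k$ and $-k$, where $0<k<1/2$. Write
$a:=\We(s,0^-,k)$ and $b:=\We(s,0^+,-k)$. By \eqref{int}, the trace terms add
up to
$$
\frac{v(k)}\ve\int_0^t\big[(p_+a+p_-b)^2+(p_-a+p_+b)^2-a^2-b^2\big]ds.
$$
This is nonpositive, because $p_++p_-\le1$ and, by convexity,
$(p_\pm a+p_\mp b)^2\le p_\pm a^2+p_\mp b^2$. Integrating in $k$ we get
$\|\We(t)\|^2-\|W_0\|^2\le2\ga\ve^{-2}\int_0^t\langle\We,L\We\rangle ds$, and
\eqref{dir} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Lemma \ref{energy}, every sequence $\ve\to0$ has a subsequence along which
\begin{equation}\label{conv}
\begin{aligned}
\We&\to\bar W&&\mbox{weakly-$\star$ in }L^\infty(\bbR_+;L^2(\bbR\times\bbT)),\\
R^{-1/2}\qe&\to R^{-1/2}q&&\mbox{weakly in }L^2(\bbR_+\times\bbR\times\bbT)
\end{aligned}
\end{equation}
for some $\bar W$ and $q$. It suffices to show that $\bar W=\rho$. Since $R$ is
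bounded, $\qe\to q$ weakly in $L^2$ as well. Hence $L\We=\ve\qe/\ga\to0$, so
$L\bar W=0$ and $\bar W=\bar W(t,y)$ does not depend on $k$.

\subsection*{Step 1: the limit of the collision term}
Let $\phi\in C_0^\infty(\bbR_+\times\bbR)$ and $h\in L^\infty(\bbT)$. Multiply
\eqref{G2} by $\ve h(k)$, integrate in $k$ and use \eqref{conv}. The term
containing $\ve\partial_t\phi$ tends to zero, and we obtain
\begin{equation}\label{key}
\mp\lim_{\ve\to0}\int_{\bbT}vh\int_0^\infty\We(t,0^\pm,k)\phi(t,0)\,dt\,dk
=\int_0^\infty\!\!\int_{\bbR_\pm\times\bbT}
\big[v\bar W\partial_y\phi+q\phi\big]h\,dy\,dk\,dt.
\end{equation}
The left side vanishes if $\phi$ is supported away from $y=0$. Choosing $h$
with $\int_{\bbT}vh\,dk=1$, we see that on $\bbR_+\times\bbR_*$ the derivative
$\partial_y\bar W$ equals $\int_{\bbT}qh\,dk$, and so is square integrable.
Returning to an arbitrary $h$, we conclude that
\begin{equation}\label{q}
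q=v\,\partial_y\bar W\quad\mbox{a.e.}
\end{equation}

\subsection*{Step 2: the boundary condition}
By Step 1, $\bar W(t,\cdot)\in H^1(\bbR_\pm)$ for a.e.\ $t$, and the integrand
on the right of \eqref{key} is $vh\,\partial_y(\bar W\phi)$. Therefore
\eqref{key} says that
$$
\lim_{\ve\to0}\int_{\bbT}vh\int_0^\infty\We(t,0^\pm,k)\phi(t,0)\,dt\,dk
=\int_{\bbT}vh\,dk\int_0^\infty\bar W(t,0^\pm)\phi(t,0)\,dt.
$$
Multiply \eqref{int} by $v(k)\phi(t,0)$ and integrate over $t>0$ and $0<k<1/2$.
Each term has the above form, after the substitution $k\mapsto-k$ where needed.
In the limit we get, for a.e.\ $t$,
$$
\bar W(t,0^\pm)=\alpha_+\bar W(t,0^\mp)+\alpha_-\bar W(t,0^\pm),\qquad
\mbox{where }\ \alpha_\pm:=\frac{\int_0^{1/2}v\,p_\pm\,dk}{\int_0^{1/2}v\,dk}.
$$
By \eqref{coef} we have $\alpha_\pm\ge0$ and $\alpha_++\alpha_-<1$. Adding the
absolute values of the two equations shows that $\bar W(t,0^\pm)=0$. Thus
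$\bar W\in L^2(0,t_0;V)$ for every $t_0>0$.

\subsection*{Step 3: the heat equation}
Since $v=-LX$ and $L$ is symmetric, the energy current equals
\begin{equation}\label{flux}
\frac1\ve\int_{\bbT}v\,\We dk=-\frac1\ve\int_{\bbT}X\,L\We dk
=-\frac1\ga\int_{\bbT}X\qe\,dk.
\end{equation}
So \eqref{weak}, for a test function
$\phi\in C_0^\infty([0,\infty)\times\bbR_*)$ independent of $k$, becomes
$$
\int_0^\infty\Big[\langle\We,\partial_t\phi\rangle
-\frac1\ga\langle\qe,X\partial_y\phi\rangle\Big]dt
+\int_{\bbR}\rho_0(y)\phi(0,y)\,dy=0.
$$
The function $R^{1/2}X\partial_y\phi$ is square integrable, so \eqref{conv}
allows us to pass to the limit. By \eqref{q} and \eqref{D} we have
$\ga^{-1}\int_{\bbT}Xq\,dk=D\,\partial_y\bar W$. Hence $\bar W$ satisfies
\eqref{heatw}, and $\bar W=\rho$ by uniqueness.\qed

\section{Two complements}

Nothing in this section is needed for Theorem \ref{main}. The introduction of
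\cite{bko} formulates the limit at a fixed time. That version follows quickly.

\begin{corollary}
For every $t>0$, $\We(t)\to\rho(t)$ weakly in $L^2(\bbR\times\bbT)$.
\end{corollary}

\begin{proof}
By Lemma \ref{energy} it is enough to test against products $\psi(y)h(k)$ with
$\psi\in C_0^\infty(\bbR_*)$ and $h\in L^\infty(\bbT)$. The functions
$m_\ve(t):=\langle\We(t),\psi\rangle$ are uniformly bounded. By \eqref{flux}
their derivatives equal $-\ga^{-1}\langle\qe,X\psi'\rangle$, and so are bounded
in $L^2(\bbR_+)$. The Arzel\`a--Ascoli theorem and Theorem \ref{main} show that
$m_\ve(t)\to\int_{\bbR}\rho(t,y)\psi(y)dy$ locally uniformly in $t$.

Put $h_s:=e^{\ga sL}h$. Then $\|h_s\|_\infty\le\|h\|_\infty$, because $L$
generates a Markov semigroup. By the spectral theorem, $h_s\to\int_{\bbT}h\,dk$
in $L^2(\bbT)$ as $s\to\infty$. The scattering terms cancel in
$$
\frac{d}{ds}\langle\We(t-\ve^2s),\psi h_s\rangle
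=-\ve\,\langle\We(t-\ve^2s),v\psi'h_s\rangle=O(\ve).
$$
Integration over $0\le s\le\ve^{-1/2}$ gives
$\langle\We(t),\psi h\rangle=m_\ve(t-\ve^{3/2})\int_{\bbT}h\,dk+o(1)$.
\end{proof}

\begin{remark}
There is a further reason to avoid the second corrector. It should solve
$LY=\ga D-vX$, up to a constant factor, and in the arXiv version of \cite{bko}
it is sought in $L^2(\mu)$. By \eqref{dir} this requires
$\int_{\bbT}(\ga D-vX)^2/R\,dk<\infty$, which the hypotheses do not guarantee.
For example, they all hold for $R(k,k')=4\sin^2(\pi k)\sin^2(\pi k')$ and
$\om(k)=1+\sin^4(\pi k)$. In that case $R(k)=2\sin^2(\pi k)$ and $X=v/R$, so
$vX$ vanishes at $k=0$ and the integral diverges. The proof above covers such
cases.
\end{remark}

\end{document}
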